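\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\dimh{\dim_{\textup{H}}}
\def\dimb{\dim_{\textup{B}}}
\def\dima{\dim_{\textup{A}}}
\def\diml{\dim_{\textup{L}}}
\def\bara{Bara\'nski}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cS{\mathcal S}
\def\cC{\mathcal C}
\def\KL{\operatorname{KL}}
\def\ufH{\textup{\textbf{u.f.H}}}
\def\ufB{\textup{\textbf{u.f.B}}}
\def\ufA{\textup{\textbf{u.f.A}}}
\def\ufL{\textup{\textbf{u.f.L}}}

\begin{document}

\title[The Hausdorff measure dichotomy for Bara\'nski carpets]{A short proof of the Hausdorff measure dichotomy for Bara\'nski carpets}
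\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A78, 28A80}
\keywords{Hausdorff measure, self-affine carpets, uniform fibres, entropy}

\begin{abstract}
Qiu and Wang proved that every \bara\ carpet $K$ satisfies
$$
\text{either}\quad 0<\cH^{\dimh K}(K)<+\infty\quad\text{or}\quad \cH^{\dimh K}(K)=+\infty,
$$
and they found uniform fibre conditions that decide which alternative holds and whether $\dimh K=\dimb K$. We give a short proof of their theorem. The infinite case follows from one explicit tilt of an optimal Bernoulli measure and the strong law of large numbers, with no division into subcases. The argument also recovers \bara's formula for $\dimh K$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The Hausdorff dimension of a set says nothing about its Hausdorff measure in that dimension. For self-similar sets with the open set condition this measure is positive and finite \cite{H81}. Self-affine sets behave differently. Peres \cite{P94} showed that the carpets of Bedford \cite{B84} and McMullen \cite{M84} have infinite measure unless their fibres are uniform. Qiu and Wang \cite{QW24} settled the corresponding question for the carpets of \bara\ \cite{B07}. Our purpose is to simplify their proof.

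Let $r,s\ge2$, and let $a_1,\dots,a_r$ and $b_1,\dots,b_s$ be positive numbers with $\sum_ia_i=\sum_jb_j=1$. Fix a set of \emph{digits} $\cJ\subseteq\{1,\dots,r\}\times\{1,\dots,s\}$. We call $i$ the \emph{column} and $j$ the \emph{row} of the digit $(i,j)$. The attractor $K$ of the maps
$$
\psi_{ij}(x,y)=\Big(a_ix+\sum_{i'<i}a_{i'},\ b_jy+\sum_{j'<j}b_{j'}\Big),\qquad (i,j)\in\cJ,
$$
is a \emph{\bara\ carpet}. As in \cite{QW24}, we exclude degenerate systems throughout:
\begin{equation}\label{ass}
a_i\ne b_j\text{ for some }(i,j)\in\cJ,\text{ and $K$ lies in no vertical or horizontal line.}
\end{equation}

In the carpets of Lalley and Gatzouras \cite{LG92}, all maps contract more strongly in the same direction. Here the two directions compete, and each supplies a candidate for $\dimh K$ and a candidate for $\dimb K$. Informally, the condition \ufH\ asks for uniform fibres in \emph{every} direction that attains $\dimh K$, and \ufB\ asks for them in \emph{some} direction that attains $\dimb K$. The definitions are in Section \ref{sec2}.

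\begin{theorem}[{Qiu and Wang \cite[Theorem 1.1]{QW24}}]\label{th1}
For every \bara\ carpet $K$,
\begin{align}
\ufH&\iff 0<\cH^{\dimh K}(K)<+\infty,\tag{a}\\
\neg\,\ufH&\iff \cH^{\dimh K}(K)=+\infty,\tag{b}\\
\ufB&\iff \dimh K=\dimb K.\tag{c}
\end{align}
\end{theorem}

The right-hand sides of (a) and (b) exclude each other, so only their forward implications need proof. Our argument differs from that of \cite{QW24} at three points.

The main one concerns (b). Like \cite{P94,QW24}, we perturb an optimal Bernoulli measure by an amount that decays along the digit sequence. In \cite{QW24} the perturbation has to preserve one or both Lyapunov exponents. This leads to three cases, an auxiliary iterated function system, and second-order entropy estimates. We let both exponents move, and tilt each column by the logarithm of its fibre sum. The mass of an approximate square is then governed by a single random walk $X_n$, through $\exp(\rho X_n-X_k)$ with $k\sim\rho n$ and $0<\rho<1$. The tilt makes $X_n$ grow like $n^{3/4}$, and (b) reduces to the inequality $\rho<\rho^{3/4}$.

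Second, we find the optimal measures by concavity. A measure with equal Lyapunov exponents that is optimal must be optimal for both directions, and comparing the two resulting formulas replaces the constrained optimization of \cite[Lemmas 3.7 and 3.8]{QW24}.

Third, the proof of (a) in \cite{QW24} uses an estimate extracted from the proof of \bara's theorem. We replace it by a short count. Apart from basic properties of entropy and the strong law, the only result we need for Theorem \ref{th1} is \bara's formula for $\dimb K$, and it is used only in (c).

The other two equivalence results of \cite{QW24} then follow quickly.

\begin{corollary}[{\cite[Corollary 1.2]{QW24}}]\label{cor1}
If $\dimh K=\dimb K$, then $0<\cH^{\dimh K}(K)<+\infty$. The converse fails for some \bara\ carpets.
\end{corollary}

\begin{theorem}[{\cite[Theorem 1.3]{QW24}}]\label{th2}
Write $\dima$ and $\diml$ for the Assouad and lower dimensions. For every \bara\ carpet $K$,
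\begin{align}
\ufA&\iff\dimb K=\dima K\iff\dimh K=\dima K,\tag{a}\\
\ufL&\iff\diml K=\dimh K\iff\diml K=\dima K\iff K\text{ is Ahlfors regular}.\tag{b}
\end{align}
\end{theorem}

In higher dimensions, Z.~Feng \cite{Fe24} applied Peres's method to certain Bedford--McMullen sponges, and Qiu and Wang \cite{QW26} proved the dichotomy for Bedford--McMullen subshifts with weak specification. Corrections of order $n^\beta$ with $1/2<\beta<1$ also occur in \cite{QW26}. In both papers all maps have the same linear part, so general \bara\ carpets are not covered.

Section \ref{sec2} states the conditions, and Section \ref{sec3} contains the preliminary lemmas. Parts (b), (c) and (a) of Theorem \ref{th1} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. The last two sections, which are not needed for Theorem \ref{th1}, prove Theorem \ref{th2} and Corollary \ref{cor1}.

\section{Conditions}\label{sec2}

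Let $\cJ_1$ and $\cJ_2$ be the sets of columns and rows that contain a digit, and put $\cC_i=\{j:(i,j)\in\cJ\}$. Column and row indices range over $\cJ_1$ and $\cJ_2$ from now on. Let $\cS$ be the simplex of probability vectors on $\cJ$. For $q\in\cS$, denote its marginals by $R_i(q)=\sum_jq_{ij}$ and $S_j(q)=\sum_iq_{ij}$, and let $H(q)$, $H_1(q)$, $H_2(q)$ be the Shannon entropies of $q$, $R(q)$, $S(q)$. The Lyapunov exponents of $q$ are
$$
\chi_1(q)=-\sum_iR_i(q)\log a_i,\qquad \chi_2(q)=-\sum_jS_j(q)\log b_j .
$$
Define continuous functions on $\cS$ by
$$
g_1=\frac{H_1}{\chi_1}+\frac{H-H_1}{\chi_2},\qquad g_2=\frac{H_2}{\chi_2}+\frac{H-H_2}{\chi_1}.
$$
Let $g=g_1$ on $\cS_1=\{\chi_1\le\chi_2\}$ and $g=g_2$ on $\cS_2=\{\chi_1\ge\chi_2\}$. The two definitions agree on $\cS_1\cap\cS_2$. Finally, define $t_1,t_2,D_1,D_2$ by
$$
\sum_{i\in\cJ_1}a_i^{t_1}=\sum_{j\in\cJ_2}b_j^{t_2}=\sum_{(i,j)\in\cJ}a_i^{t_1}b_j^{D_1-t_1}=\sum_{(i,j)\in\cJ}b_j^{t_2}a_i^{D_2-t_2}=1 .
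$$

\begin{proposition}[{\cite[Theorems A and B]{B07}}]\label{bar}
We have $\dimh K=G:=\max_{\cS}g$ and $\dimb K=\max\{D_1,D_2\}$.
\end{proposition}

The carpet has \emph{uniform vertical fibres} if some $t\ge0$ satisfies $\sum_{j\in\cC_i}b_j^t=1$ for all $i\in\cJ_1$. In that case we say that \emph{direction $1$ is uniform}. Exchanging the coordinates defines \emph{uniform horizontal fibres}, or uniformity of direction $2$. Every statement about direction $1$ has such a mirror image, which we use freely. If $\cJ=\cJ_1\times\cJ_2$, then both directions are uniform. The first two conditions of \cite{QW24} read as follows.
\begin{itemize}
\item[] \ufH: each direction $e\in\{1,2\}$ such that $g(q)=G$ for some $q\in\cS_e$ is uniform.
\item[] \ufB: some direction $e$ with $D_e=\max\{D_1,D_2\}$ is uniform.
\end{itemize}

The rest of this section is needed only in Sections \ref{sec7} and \ref{sec8}. Define $\sigma_i$ by $\sum_{j\in\cC_i}b_j^{\sigma_i}=1$, put $E_1=t_1+\max_i\sigma_i$ and $F_1=t_1+\min_i\sigma_i$, and let $E_2,F_2$ be their mirror images. Call direction $1$ \emph{active} if $a_i>b_j$ for some digit, and direction $2$ active if $a_i<b_j$ for some digit. By \eqref{ass}, at least one direction is active.

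\begin{proposition}[{\cite[Theorems 2.12 and 2.13]{F14}}]\label{fra}
We have $\dima K=\max E_e$ and $\diml K=\min F_e$, where $e$ runs over the active directions.
\end{proposition}

\begin{itemize}
\item[] \ufA: some active direction $e$ with $E_e=\dima K$ is uniform.
\item[] \ufL: all active directions $e$ are uniform, and they have the same $F_e$.
\end{itemize}

\section{The function $g$ and approximate squares}\label{sec3}

\subsection{Maximum points of $g$}

We use three standard facts about entropy. The functions $H_1$ and $H-H_1$ are concave. The relative entropy $\KL(p\,\|\,p')=\sum_l p_l\log(p_l/p'_l)$ of two probability vectors is nonnegative, and vanishes only if $p=p'$. The mutual information $I=H_1+H_2-H$ is nonnegative, and vanishes only if the vector is the product of its marginals.

Put $G_e=\max_{\cS}g_e$. Since
\begin{equation}\label{diff}
g_1-g_2=I\cdot\Big(\frac1{\chi_1}-\frac1{\chi_2}\Big),
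\end{equation}
we have $g=\max\{g_1,g_2\}$ and $G=\max\{G_1,G_2\}$.

The formula in the next lemma was obtained by Lagrange multipliers in \cite[Proposition 3.4]{LG92}, and normalized in \cite[Lemma 3.4]{QW24}.

\begin{lemma}\label{form}
Let $q$ maximize $g_1$ on $\cS$, and put
$$
\theta=\frac{H_1(q)}{\chi_1(q)},\quad \lambda=\frac{H(q)-H_1(q)}{\chi_2(q)},\quad \rho=\frac{\chi_1(q)}{\chi_2(q)},\quad \gamma_i=\sum_{j\in\cC_i}b_j^\lambda .
$$
Then
$$
R_i(q)=a_i^\theta\gamma_i^\rho,\qquad q_{ij}=R_i(q)\,\frac{b_j^\lambda}{\gamma_i},\qquad \sum_iR_i(q)\log\gamma_i=0 .
$$
\end{lemma}

\begin{proof}
The functions $V=H-H_1-\lambda\chi_2$ and $\Phi=H_1-\theta\chi_1+\rho V$ are continuous and concave, and they vanish at $q$. Since $G_1=\theta+\lambda$,
$$
\Phi+(\chi_1/\chi_2-\rho)V=\chi_1\cdot(g_1-G_1)\le0\quad\text{on }\cS .
$$
Take $p\in\cS$, evaluate at $(1-\tau)q+\tau p$, and let $\tau\downarrow0$. The first term is at least $\tau\Phi(p)$, and the second is $O(\tau)\cdot o(1)$. Hence $\Phi(p)\le0$, so $q$ maximizes $\Phi$.

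Put $Z=\sum_ia_i^\theta\gamma_i^\rho$, $\alpha_i=a_i^\theta\gamma_i^\rho/Z$ and $\beta^i_j=b_j^\lambda/\gamma_i$. Let $p^i$ be the conditional law of the row in column $i$ under $p$. Omitting terms with $R_i(p)=0$, we have
\begin{align*}
V(p)&=\sum_iR_i(p)\big(\log\gamma_i-\KL(p^i\|\beta^i)\big),\\
\Phi(p)&=\log Z-\KL(R(p)\|\alpha)-\rho\sum_iR_i(p)\KL(p^i\|\beta^i).
\end{align*}
So $\Phi$ has maximum $\log Z$, attained only at $(\alpha_i\beta^i_j)$. Therefore $Z=1$ and $q_{ij}=\alpha_i\beta^i_j$. The last assertion is the equation $V(q)=0$.
\end{proof}

\begin{lemma}\label{strict}
If $g_1(q)=G$, then $\chi_1(q)<\chi_2(q)$ or $\cJ=\cJ_1\times\cJ_2$.
\end{lemma}

\begin{proof}
All $q_{ij}$ are positive by Lemma \ref{form}. So it suffices to show that $\chi_1\ge\chi_2$ forces $I=0$, where all functions are evaluated at $q$. If $\chi_1>\chi_2$, this follows from \eqref{diff} and $g_1=G\ge g_2$. If $\chi_1=\chi_2=\chi$, then $q$ maximizes both $g_1$ and $g_2$. Lemma \ref{form} and its mirror image give
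$$
a_i^{H_1/\chi}\,b_j^{(H-H_1)/\chi}=q_{ij}=a_i^{(H-H_2)/\chi}\,b_j^{H_2/\chi}.
$$
Thus $(a_i/b_j)^{I/\chi}=1$ for every digit, and $I=0$ by \eqref{ass}.
\end{proof}

\begin{corollary}\label{equiv}
The condition \ufH\ holds if and only if each direction $e$ with $G_e=G$ is uniform.
\end{corollary}

\begin{proof}
If $\cJ=\cJ_1\times\cJ_2$, both statements hold. Otherwise Lemma \ref{strict} shows that $G_e=G$ exactly when $g$ takes the value $G$ on $\cS_e$.
\end{proof}

\begin{lemma}\label{unif}
If direction $1$ is uniform with exponent $t$, then $G_1=D_1=t_1+t$.
\end{lemma}

\begin{proof}
The vector $(a_i^{t_1}b_j^t)$ belongs to $\cS$, so $D_1=t_1+t$. Nonnegativity of relative entropy gives $H_1\le t_1\chi_1$ and $H-H_1\le t\chi_2$ on $\cS$. Both are equalities at this vector.
\end{proof}

\subsection{Approximate squares}

Let $\Sigma=\cJ^{\mathbb N}$, and let $\Pi:\Sigma\to K$ be the coding map. For $\omega=((i_m,j_m))_{m\ge1}\in\Sigma$, put $A_m=a_{i_1}\cdots a_{i_m}$ and $B_m=b_{j_1}\cdots b_{j_m}$. For $0<\delta<1$, let
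$$
n=n(\omega,\delta)=\min\{m:A_m\le\delta\},\qquad k=k(\omega,\delta)=\min\{m:B_m\le\delta\}.
$$
Then $A_n,B_k\in(c\delta,\delta]$, where $c$ is the least of all the $a_i$ and $b_j$. The \emph{approximate square} $U(\omega,\delta)$ consists of the sequences that have the same first $n$ columns and the same first $k$ rows as $\omega$.

For fixed $\delta$ these squares partition $\Sigma$, and the partitions get finer as $\delta$ decreases. The image of $U(\omega,\delta)$ lies in a grid rectangle of width $A_n$ and height $B_k$, so $|\Pi U(\omega,\delta)|\le2\delta$, where $|\cdot|$ denotes diameter. The rectangles of one partition have disjoint interiors. By comparing areas, a set of diameter at most $\delta$ meets at most $C=9/c^2$ of them.

If the digits are independent under a measure $\nu$, and $k\le n$, then
\begin{equation}\label{prod}
\nu(U(\omega,\delta))=\prod_{m\le n}\nu(\text{column $m$ is }i_m)\prod_{m\le k}\nu(\text{row $m$ is }j_m\mid\text{column $m$ is }i_m).
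\end{equation}

We need the following form of the mass distribution principle; compare \cite{RT61}. A \emph{gauge} is a continuous increasing function $\varphi$ with $\varphi(0)=0$, and $\cH^\varphi$ is its Hausdorff measure.

\begin{lemma}\label{mass}
Let $\nu$ be a Borel probability measure on $\Sigma$ and $M>0$. Suppose that $\nu$-almost every $\omega$ satisfies $\nu(U(\omega,\delta))\le M\varphi(\delta)$ for all sufficiently small $\delta$. Then $\cH^\varphi(K)\ge1/(CM)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the closed set of $\omega$ for which the inequality holds for all $\delta\le\delta_0$. If $|W|<\delta\le\delta_0$, then $\Omega\cap\Pi^{-1}W$ is covered by at most $C$ squares $U(\omega,\delta)$ with $\omega\in\Omega$. Letting $\delta\downarrow|W|$, we see that its outer measure is at most $CM\varphi(|W|)$. Summing over covers of $K$ gives $\nu(\Omega)\le CM\,\cH^\varphi(K)$, and $\nu(\Omega)\to1$ as $\delta_0\to0$.
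\end{proof}

\section{Proof of ``$\Longrightarrow$'' in Theorem \ref{th1}-(b)}\label{sec4}

By Corollary \ref{equiv} and symmetry, it is enough to prove the following.

\begin{proposition}\label{inf}
If $G_1=G$ and direction $1$ is not uniform, then $\cH^G(K)=+\infty$.
\end{proposition}

\begin{proof}
Take $q$ with $g_1(q)=G$, and use the notation of Lemma \ref{form}. Then $\theta,\lambda\ge0$ and $\theta+\lambda=G$, and $0<\rho<1$ by Lemma \ref{strict}. Put $u_i=\log\gamma_i$. Since direction $1$ is not uniform, the $u_i$ are not all zero. So
$$
\sum_iR_i(q)u_i=0,\qquad v:=\sum_iR_i(q)u_i^2>0 .
$$
Fix $\eta>0$ with $\eta\max_i|u_i|<1/2$, and let $\epsilon_m=\eta m^{-1/4}$. Let $\nu$ be the measure on $\Sigma$ under which the digits are independent and the $m$th digit has the law
$$
q^{(m)}_{ij}=q_{ij}(1+\epsilon_mu_i).
$$
Column $i$ now has probability $a_i^\theta\gamma_i^\rho(1+\epsilon_mu_i)$, while the conditional probability of row $j$ is still $b_j^\lambda/\gamma_i$. Put
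$$
X_n=\sum_{m\le n}u_{i_m},\qquad Y_n=\sum_{m\le n}\epsilon_mu_{i_m}.
$$
Whenever $k\le n$, formula \eqref{prod} and the inequality $1+x\le e^x$ give
\begin{equation}\label{key}
\nu(U(\omega,\delta))=A_n^\theta B_k^\lambda\,e^{\rho X_n-X_k}\prod_{m\le n}(1+\epsilon_mu_{i_m})\le\delta^G\exp(\rho X_n-X_k+Y_n).
\end{equation}

By Kolmogorov's strong law, the $n$th partial sum of a sequence of independent, uniformly bounded random variables differs from its mean by $o(n^{3/4})$ almost surely. Here the means of $u_{i_m}$, $\log a_{i_m}$ and $\log b_{j_m}$ are $v\epsilon_m$, $-\chi_1(q)+O(\epsilon_m)$ and $-\chi_2(q)+O(\epsilon_m)$. So, with $\kappa=4\eta v/3$, almost every $\omega$ satisfies
$$
X_n\sim\kappa n^{3/4},\qquad Y_n=o(n^{3/4}),\qquad \log A_n\sim-n\chi_1(q),\qquad \log B_n\sim-n\chi_2(q).
$$
Fix such an $\omega$ and let $\delta\to0$. The last two relations give $n\chi_1(q)\sim|\log\delta|\sim k\chi_2(q)$, so $k/n\to\rho<1$. Hence \eqref{key} applies for all small $\delta$, and
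$$
\rho X_n-X_k+Y_n=\big(\kappa(\rho-\rho^{3/4})+o(1)\big)\,n^{3/4}\longrightarrow-\infty .
$$
Thus Lemma \ref{mass} applies with $\varphi(\delta)=\delta^G$ and every $M>0$.
\end{proof}

\begin{remark}
The same tilt gives the finer statement \cite[Proposition 4.3]{QW24} that $\cH^{\varphi_\xi}(K)=+\infty$ for small $\xi>0$, where
$$
\varphi_\xi(\delta)=\delta^G\exp\Big(-\xi\frac{|\log\delta|}{(\log|\log\delta|)^2}\Big)\quad\text{for small }\delta.
$$
Take $\epsilon_m=\eta/\log(m+1)$, and put $L(x)=\int_2^xdy/\log y$ and $w_n=n/(\log n)^2$. For almost every $\omega$ and all large $n$, the strong law gives
$$
X_n=\eta vL(n)+o(w_n),\qquad Y_n=O(\eta^2w_n),\qquad k=\rho n+O(\eta n/\log n),
$$
with implied constants independent of $\eta$ and $\omega$. Hence $L(k)=L(\rho n)+O(\eta w_n)$. Also $\rho L(n)-L(\rho n)\sim(\rho\log\rho)w_n$. So the exponent in \eqref{key} equals $(\eta v\rho\log\rho+O(\eta^2))w_n$. For small $\eta$ this is at most a negative constant times $w_n$. Since $n\sim|\log\delta|/\chi_1(q)$, Lemma \ref{mass} applies to $\varphi_\xi$, for small $\xi$, with every $M>0$.
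\end{remark}

\section{Proof of Theorem \ref{th1}-(c)}\label{sec5}

The next lemma condenses the comparison in \cite[Section 5]{QW24}, which uses the variational formula of \cite{FW05}, into one identity.

\begin{lemma}\label{box}
If $G_1=G=\dimb K$, then direction $1$ is uniform.
\end{lemma}

\begin{proof}
We may assume that $\cJ\ne\cJ_1\times\cJ_2$. Take $q$ with $g_1(q)=G$, and evaluate all functions at $q$. By Lemma \ref{strict}, $\chi_1<\chi_2$. For the probability vectors $p^*=(a_i^{t_1}b_j^{D_1-t_1})$ and $\alpha^*=(a_i^{t_1})$ we have
$$
\KL(q\|p^*)=t_1\chi_1+(D_1-t_1)\chi_2-H,\qquad \KL(R\|\alpha^*)=t_1\chi_1-H_1 .
$$
Therefore
$$
\KL(q\|p^*)+\Big(\frac{\chi_2}{\chi_1}-1\Big)\KL(R\|\alpha^*)=\chi_2\cdot(D_1-g_1)=\chi_2\cdot(D_1-\dimb K)\le0 .
$$
So $q=p^*$ and $R(q)=\alpha^*$. This says that $\sum_{j\in\cC_i}b_j^{D_1-t_1}=1$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}-\textup{(c)}]
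Suppose that \ufB\ holds with direction $e$. By Lemma \ref{unif}, $\dimb K=D_e=G_e\le\dimh K$, so the two dimensions agree. Conversely, suppose that they agree, and choose $e$ with $G_e=G$. Direction $e$ is uniform by Lemma \ref{box}, and then $D_e=G_e=\dimb K$ by Lemma \ref{unif}.
\end{proof}

\section{Proof of ``$\Longrightarrow$'' in Theorem \ref{th1}-(a)}\label{sec6}

We split $K$ as in \cite{QW24}. Let $\Sigma_1$ be the set of $\omega$ with $A_n\ge B_n$ for infinitely many $n$, let $\Sigma_2$ be its mirror image, and put $K_e=\Pi(\Sigma_e)$. Then $K=K_1\cup K_2$. Note that if $A_n\ge B_n$, then $n(\omega,A_n)=n$ and $k(\omega,A_n)\le n$. The first lemma is \cite[Lemma 6.1]{QW24}, and we prove it in the same way.

\begin{lemma}\label{fin}
If direction $1$ is uniform, then $\cH^{D_1}(K)>0$ and $\cH^{D_1}(K_1)<+\infty$.
\end{lemma}

\begin{proof}
Let $t=D_1-t_1$, and let $\nu$ be the Bernoulli measure of $(a_i^{t_1}b_j^t)$. Column $i$ has probability $a_i^{t_1}$, and row $j$ has probability at most $b_j^t$. So $\nu(U(\omega,\delta))\le A_n^{t_1}B_k^t$, with equality when $k\le n$. Thus
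\begin{equation}\label{two}
\nu(U(\omega,\delta))\le\delta^{D_1}\ \text{ always},\qquad \nu(U(\omega,\delta))\ge(c\delta)^{D_1}\ \text{ if }k\le n .
\end{equation}
Lemma \ref{mass} gives $\cH^{D_1}(K)>0$. For any $\delta_0>0$, the squares with $\delta\le\delta_0$ and $k\le n$ cover $\Sigma_1$. Any two of them are nested or disjoint, so the maximal ones form a disjoint cover. By \eqref{two}, this cover satisfies $\sum|\Pi U|^{D_1}\le(2/c)^{D_1}\sum\nu(U)\le(2/c)^{D_1}$.
\end{proof}

The second lemma combines the choice of a favourable sequence of scales, which goes back to \cite{M84,LG92,B07}, with the method of types. The latter was applied to the box dimension of such carpets in \cite{K21}.

\begin{lemma}\label{count}
For every \bara\ carpet, $\dimh K_1\le G_1$.
\end{lemma}

\begin{proof}
Let $p_m\in\cS$ be the empirical distribution of the first $m$ digits of $\omega$, so that $A_m=e^{-m\chi_1(p_m)}$ and $B_m=e^{-m\chi_2(p_m)}$. Put $h=H_1/\chi_1$ and fix $\epsilon>0$. Call $n$ \emph{good} for $\omega$ if
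$$
A_n\ge B_n\quad\text{and}\quad h(p_n)\le h(p_k)+\epsilon,\qquad\text{where }k=k(\omega,A_n).
$$

Every $\omega\in\Sigma_1$ has infinitely many good $n$. If $A_n\ge B_n$ for all large $n$, take $n$ along a sequence that realizes $\liminf h(p_n)$, and note that $k\to\infty$. Otherwise, infinitely many $n$ satisfy $A_n\ge B_n$ and $A_{n+1}<B_{n+1}$. For these, $B_n>A_{n+1}\ge cA_n\ge cB_k$, so $n-k$ is bounded. Hence $p_n-p_k\to0$, and $h(p_n)-h(p_k)\to0$ by uniform continuity.

Let $n$ be good for $\omega$. Let $\nu$ be the Bernoulli measure that picks a column with law $R(p_n)$, and then a row with the conditional law of $p_k$ in that column. In columns that $p_k$ does not charge, use the uniform law. By \eqref{prod},
$$
\nu(U(\omega,A_n))=e^{-nH_1(p_n)-k(H(p_k)-H_1(p_k))}=A_n^{h(p_n)}B_k^{g_1(p_k)-h(p_k)}\ge(cA_n)^{G_1+\epsilon}.
$$
For fixed $n$, the triple $(k,p_k,p_n)$ takes at most $n(n+1)^{2\#\cJ}$ values, and it determines both $\nu$ and $A_n$. Distinct squares with the same triple are disjoint, so there are at most $(cA_n)^{-G_1-\epsilon}$ of them. Summing over the distinct squares $U=U(\omega,A_n)$ for which $n$ is good, we get
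$$
\sum_U|\Pi U|^{G_1+2\epsilon}\le(2/c)^{G_1+2\epsilon}\,n(n+1)^{2\#\cJ}\big(\max_ia_i\big)^{n\epsilon}.
$$
The right side is summable in $n$. For every $N$, the squares with $n\ge N$ cover $\Sigma_1$. Hence $\cH^{G_1+2\epsilon}(K_1)=0$.
\end{proof}

\begin{proof}[Proof of ``$\Longrightarrow$'' in Theorem \ref{th1}-\textup{(a)}]
Assume \ufH, and let $e\in\{1,2\}$. If $G_e<G$, then $\cH^G(K_e)=0$ by Lemma \ref{count}. If $G_e=G$, then direction $e$ is uniform by Corollary \ref{equiv}. In that case $D_e=G$ by Lemma \ref{unif}, so Lemma \ref{fin} gives $\cH^G(K_e)<+\infty$ and $\cH^G(K)>0$. The second case occurs for at least one $e$, and $K=K_1\cup K_2$.
\end{proof}

\begin{remark}
Sections \ref{sec3}, \ref{sec4} and \ref{sec6} use $G$ only as the maximum of $g$. They show that $\cH^G(K)>0$ whether or not \ufH\ holds, and Lemma \ref{count} gives $\dimh K\le G$. So they also prove the formula $\dimh K=G$ of Proposition \ref{bar}.
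\end{remark}

\section{Proof of Theorem \ref{th2}}\label{sec7}

This section follows \cite[Section 7]{QW24}. We use two general facts from \cite{F21}: compact sets satisfy $\diml\le\dimh\le\overline{\dim}_{\textup B}\le\dima$, and these dimensions coincide for Ahlfors regular sets.

\begin{lemma}\label{act}
If direction $2$ is not active, then $D_1\ge D_2$.
\end{lemma}

\begin{proof}
Since $\sum_{\cJ}a_i^{t_1}b_j^{t_2}\le1$, we have $D_2\le t_1+t_2$. As $a_i\ge b_j$ for all digits,
$$
\sum_{\cJ}a_i^{t_1}b_j^{D_2-t_1}=\sum_{\cJ}b_j^{t_2}a_i^{D_2-t_2}(a_i/b_j)^{t_1+t_2-D_2}\ge1 .
$$
The claim follows from the definition of $D_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}-\textup{(a)}]
If \ufA\ holds with direction $e$, then $\dima K=E_e=G_e\le\dimh K$ by Lemma \ref{unif}. So $\dimh K=\dima K$, and this implies $\dimb K=\dima K$.

Now suppose that $\dimb K=\dima K$. By Lemma \ref{act} and symmetry, we may assume that direction $1$ is active and $D_1=\dima K\ge E_1$. Then $D_1-t_1\ge\sigma_i$ for all $i$, and the equation $\sum_ia_i^{t_1}\sum_{j\in\cC_i}b_j^{D_1-t_1}=1$ forces equality for every $i$. So direction $1$ is uniform and $E_1=\dima K$.
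\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}-\textup{(b)}]
At the vector $(a_i^{t_1}b_j^{\sigma_i})$, the value of $g_1-t_1$ is an average of the $\sigma_i$ with positive weights. Hence $F_1\le G_1$, and the inequality is strict unless direction $1$ is uniform. Every active $e$ satisfies $\diml K\le F_e\le G_e\le\dimh K$. So $\diml K=\dimh K$ implies \ufL.

Assume \ufL, and let $D$ be the common value of $F_e=D_e$ for active $e$. Let $\nu$ be the sum, over the active directions, of the measures in the proof of Lemma \ref{fin}. If a square has $k<n$, then $A_k>\delta\ge B_k$, so direction $1$ is active. Likewise $n<k$ makes direction $2$ active. By \eqref{two} and its mirror image, $(c\delta)^D\le\nu(U(\omega,\delta))\le2\delta^D$ for all squares. So $\nu\circ\Pi^{-1}$ gives mass comparable to $\delta^D$ to each ball of radius $\delta<1$ centred in $K$, and $K$ is Ahlfors regular. This implies $\diml K=\dima K$, which implies $\diml K=\dimh K$.
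\end{proof}

\section{An example}\label{sec8}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $\dimh K=\dimb K$, then Lemma \ref{box} and Corollary \ref{equiv} give \ufH, so Theorem \ref{th1}-(a) applies. The next example disproves the converse. Unlike \cite[Example 8.1]{QW24}, it needs no numerical computation.
\end{proof}

\begin{example}
For $0<a\le1/2$, take three columns of widths $a$, $a/2$, $1-3a/2$ and four rows of height $1/4$. Let $\cJ=\{(1,1),(1,2),(2,2),(2,3)\}$. For every $a$, direction $1$ is uniform with $t=1/2$, and direction $2$ is not uniform. So $G_1=D_1=t_1+1/2$. The numbers $G_e$ and $D_e$ depend continuously on $a$.

At $a=1/2$ we have $D_1\ge D_2$ by Lemma \ref{act}. As $a\to0$ we have $D_1\to1/2$, whereas $D_2\ge t_2=\log3/\log4>1/2$. Hence there is a least $a^*>0$ at which $D_1\ge D_2$. At $a^*$ we have $G_1=D_1=\dimb K$, so the mirror image of Lemma \ref{box} shows that $G_2<G_1$. For $a$ slightly smaller than $a^*$, it follows that
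$$
G_2<G_1=D_1<D_2 .
$$
These carpets satisfy \ufH. They therefore have $0<\cH^{\dimh K}(K)<+\infty$, although $\dimh K<\dimb K$.
\end{example}

\end{document}
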